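\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Ys}{Y_{\rm sing}}
\newcommand{\Supp}{\operatorname{Supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Extension from normal crossing divisors]{Extension from normal crossing divisors with arbitrary singular metrics, and two conjectures of Cao and P\u aun}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\noindent The Ohsawa--Takegoshi theorem \cite{OT}, \cite{Man} extends a twisted canonical form $u$ from a smooth hypersurface $Y=(s=0)$. The $L^2$ norm of the extension is at most $\int_Y|u/ds|^2e^{-\varphi}$, up to a constant independent of the weight $\varphi$. When $Y$ has normal crossings, the existence of an extension is well understood, cf. \cite{Dem16}, \cite{CDM}, but the estimate is not. The integral above diverges unless $u$ vanishes on the singular locus $\Ys$, and an example of Ohsawa shows that the pole of $u/ds$ cannot be ignored, cf. \cite[Appendix A]{CP}.

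Cao and P\u aun \cite{CP} proposed to measure $u/ds$ in $L^p$, $p<2$, near $\Ys$. They proved an estimate of this kind for metrics with conic singularities and conjectured a general one. Here we prove the estimate for metrics with arbitrary singularities, with an explicit dependence on the metric. We also show that the two conjectures of \cite{CP} are false as stated.
\medskip

\noindent Let $X$ be a projective manifold of dimension $n\geq2$ with a K\"ahler metric $\omega$. Let $Y$ be a simple normal crossing divisor with canonical section $s$, and let $h_Y$ be a smooth metric on $\cO(Y)$ such that $|s|<1$. Let $L$ be a line bundle with a smooth metric $h_0$, and let $h_L=h_0e^{-\varphi}$ with $\varphi$ quasi-psh. Pointwise norms and volume elements are always those given by the smooth data $\omega,h_Y,h_0$. We fix open sets $\Ys\subset V\Subset W$ and consider the following hypotheses, in which $\delta,\kappa>0$.
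\begin{itemize}
\item[(H1)] $\Theta_{h_L}(L)\geq0$ and $\Theta_{h_L}(L)\geq\delta\,\Theta_{h_Y}(Y)$ on $X$.
\item[(H2)] $\Theta_{h_L}(L)\geq\kappa\,\omega$ on $V$.
\end{itemize}

\begin{thm}\label{main}
Assume {\rm (H1)} and {\rm (H2)}, and let $0<p<2$. Let $u$ be a holomorphic section of $K_X+Y+L$ over $Y$ such that
\[
N(u):=\int_{Y\setminus V}\Big|\frac u{ds}\Big|^2e^{-\varphi}
+e^{(\frac2p-1)\sup_W\varphi}\Big(\int_{Y\cap V}\Big|\frac u{ds}\Big|^pe^{-\varphi}\Big)^{2/p}<\infty .
\]
Then $u$ has an extension $U\in H^0(X,K_X+Y+L)$ with
\[
\int_X\frac{|U|^2}{|s|^p}e^{-\varphi}+\int_{X\setminus V}\frac{|U|^2e^{-\varphi}}{|s|^2(1-\log|s|^2)^2}
\leq C\Big(1+\frac1\delta\Big)\Big(1+\frac1\kappa\Big)N(u).
\]
The constant $C$ depends only on $p$, on $V$, and on the restrictions of $Y,\omega,h_Y,h_0$ to $W$.
\end{thm}

\begin{remark}
Theorem 1.1 of \cite{CP} covers $p=2/(1+\gamma)$, $0\leq\gamma\leq1$, and bounds the norm of $U$ on $X\setminus V$. Besides (H1) and a form of (H2), it assumes that $h_L$ has divisorial singularities, of conic type on $V$, and that $u$ extends locally into the multiplier ideal of $h_L$. Its constant involves an upper bound for the curvature. None of this is needed above; the removal of the conic hypothesis is asked for in \cite[Remark 1.3]{CP}. The exponent $\frac2p-1$ in $N(u)$ is forced by the substitution $\varphi\mapsto\varphi+\text{const}$.
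\end{remark}

\noindent The main ingredient is a local theorem which involves no normalization of the weight.

\begin{thm}\label{local}
Let $\Omega\subset\Delta^k\times\CC^{n-k}$ be a pseudoconvex domain, where $\Delta$ is the unit disc. Put $s=z_1\cdots z_k$, $Y=\Omega\cap(s=0)$ and $Y_i=\Omega\cap(z_i=0)$. Let $\varphi$ be psh on $\Omega$ and let $0<p<2$. Every holomorphic function $u$ on $Y$ has a holomorphic extension $U$ to $\Omega$ with
\begin{equation}\label{locest}
\int_\Omega\Big|\frac Us\Big|^pe^{-\varphi}\leq C(k,p)\sum_{i=1}^k\int_{Y_i}\Big|\frac u{ds}\Big|^pe^{-\varphi}.
\end{equation}
\end{thm}

\begin{remark}
The $L^p$ extension theorem of Berndtsson and P\u aun \cite{BP} leads to the integrand $|u|^p|ds|^{-2}$, which again forces $u$ to vanish on $\Ys$. The power $|ds|^{-p}$ in \eqref{locest} cannot be lowered. Indeed, in Ohsawa's example one has $\varphi=\log|z_1-z_2|^2$, with $u=z_1$ on one branch and $u=0$ on the other. Any smaller power gives a finite integral, but no extension vanishes on the diagonal.
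\end{remark}

\noindent We turn to the conjectures of \cite{CP}, numbered as in the arXiv version. Both assume (H1) and the following two conditions.
\begin{itemize}
\item[(D)] Locally $\varphi=\sum r_j\log|f_j|^2+O(1)$, where no $f_j$ vanishes identically on a component of $Y$.
\item[(E)] Locally, $u$ has an extension in the multiplier ideal of $h_L$.
\end{itemize}
Conjecture 1.4 of \cite{CP} predicts, for $1\leq p\leq2$, an extension such that
\begin{equation}\label{conj1}
\frac1C\int_{X\setminus V}|U|^2e^{-\varphi}\leq\int_{Y\setminus V}\Big|\frac u{ds}\Big|^2e^{-\varphi}+\Big(\int_{Y\cap V}\Big|\frac u{ds}\Big|^pe^{-\varphi}\Big)^{2/p},
\end{equation}
where $C$ depends only on $p$, $(V,\omega)$ and the restriction of $h_L$ to $Y$. Under (H2), Theorem \ref{main} gives \eqref{conj1} with a constant in which $\varphi$ enters through $\sup_W\varphi$. This supremum cannot be replaced by any quantity read off on $Y$.

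\begin{thm}\label{false1}
Let $0<p<2$, let $Y$ be a union of two planes in $X=\bP^3$, and let $V$ be a small neighborhood of $\Ys$. There exist $L$, $u$ and weights $\varphi_\rho$, $0<\rho<1$, satisfying {\rm (D)}, {\rm (E)}, and {\rm (H1)}, {\rm (H2)} with fixed $\delta,\kappa$, such that:
\begin{itemize}
\item[(1)] $\varphi_\rho|_Y$ is independent of $\rho$, and the right-hand side of \eqref{conj1} is finite;
\item[(2)] the infimum of $\int_{X\setminus V}|U|^2e^{-\varphi_\rho}$ over all extensions $U$ of $u$ tends to infinity as $\rho\to0$.
\end{itemize}
Thus \cite[Conjecture 1.4]{CP} fails for every $p<2$.
\end{thm}

\noindent Conjecture 1.8 of \cite{CP} concerns surfaces. Let $s_j$ define the components of $Y$, and put $\ell=\log\max_j|s_j|^2$. Let $\varphi_L$ be the local weight of $h_L$, and put $\varphi_{L,\ep}=\log(\ep^2e^\phi+e^{\varphi_L})$ with $\phi$ a smooth weight. The prediction is an extension such that
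\begin{equation}\label{conj2}
\frac1{C(X,V)}\int_{X\setminus V}|U|^2e^{-\varphi}\leq\int_{Y\setminus V}\ell^2\Big|\frac u{ds}\Big|^2e^{-\varphi}+\lim_{\ep\to0}\int_{Y\cap V}\ell^2|\partial_{\varphi_{L,\ep}}u|^2e^{-\varphi_{L,\ep}},
\end{equation}
where $\partial_\phi u=\partial u-u\,\partial\phi$ is the Chern derivative along $Y$.

\begin{thm}\label{false2}
The estimate \eqref{conj2} fails for two lines in $\bP^2$ and $L=\cO(2)$, even under {\rm (H2)}. Thus \cite[Conjecture 1.8]{CP} is false.
\end{thm}

\begin{remark}
One question is left open. We do not know whether Theorem \ref{main} holds without (H2), that is, with a constant independent of $\kappa$. The hypothesis is used only to bound the $L^2$ norm of the test forms on $V$.
\end{remark}

\noindent A different approach to estimates, through measures on log canonical centres, is developed in \cite{CC}, \cite{Ch22}; see \cite{Ch26} for its present, qualitative, state. The motivation for \cite{CP} was the dlt extension problem of \cite{DHP}. A theorem of that type has recently been proved in \cite{CP26}, by a route which does not go through uniform estimates.

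\subsection*{Organization of the paper} Section 2 outlines the proofs. Section 3 contains the a-priori inequalities, and Section 4 a division lemma and a Sobolev-type inequality. Theorems \ref{local} and \ref{main} are proved in Section 5, and Theorems \ref{false1} and \ref{false2} in the appendix.

\section{An overview of the arguments}

\subsection{The local problem} Consider $Y=(z_1z_2=0)$ in the bidisc. If the right-hand side of \eqref{locest} is finite, one can extend $u$ from each branch to a function $U_i$ with $\int|U_i|^p|z|^{-2-p}e^{-\varphi}<\infty$. The difference $D=U_1-U_2$ vanishes at the origin. If we write $D=z_1G_1-z_2G_2$, then $U_1-z_1G_1$ extends $u$ from both branches, so it remains to choose $G=(G_1,G_2)$ well.

Skoda's theorem \cite{Sk} would require $|D|^2|z|^{-4}e^{-\varphi}$ to be integrable, which we do not know. But $|D|\leq|z||G|$, so that
\[
|D|^2|z|^{-4}|G|^{p-2}\leq|D|^p|z|^{-2-p}.
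\]
Hence the division is possible once the psh function $(1-p/2)\log|G|^2$ is added to the weight. Using a solution as a weight for a better solution is the device of \cite{BP}. For more branches we argue by induction on the sets of branches, dividing by all their equations at once.

\subsection{The global problem} We glue the local extensions near $\Ys$ to extensions living in a very thin neighborhood of the rest of $Y$. Where the two regions meet, the resulting $\dbar$-datum has a pole $1/s$. It lies in $L^q(e^{-\varphi})$ for some $q<2$, but not in $L^2$. The test forms $\gamma$ must therefore be integrable to a power greater than $2$.

To obtain this we keep the term $\|\dbar\gamma\|^2$ of the Bochner formula, as \cite{CP} does for flat metrics, and apply Lemma \ref{sob}, which holds for every psh weight. That lemma replaces the mean value inequality of \cite{CP}, which was the reason for the conic hypothesis.

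\section{A-priori inequalities}

\noindent For an $L$-valued $(n,1)$-form $\xi$ we write $\gamma_\xi=\star\xi$. For a real $(1,1)$-form $\vartheta$ we define the function $\vartheta[\xi]$ by $\vartheta[\xi]\,dV=i^{(n-1)^2}\vartheta\wedge\gamma_\xi\wedge\ol\gamma_\xi$. Thus $\omega[\xi]=|\gamma_\xi|^2$ and $(i\partial t\wedge\dbar t)[\xi]=|\partial t\wedge\gamma_\xi|^2$ for a real function $t$.

The following is the twisted Bochner--Kodaira formula, with its non-negative boundary term dropped, combined with H\"ormander's density lemma; cf. \cite{Siu}, \cite{MV}, \cite{Hor}.

\begin{lemma}\label{bk}
Let $D$ be a relatively compact, smoothly bounded, strictly pseudoconvex open set in a K\"ahler manifold. Let the metric $h_0e^{-\phi}$, with curvature $\Theta$, and the function $\eta>0$ be smooth on $\ol D$. If $\dbar\xi=0$ and $\xi\in\operatorname{Dom}\dbar^\star$, then
\[
\int_D\Big(\eta|\dbar\gamma_\xi|^2+(\eta\Theta-\ddb\eta)[\xi]\Big)e^{-\phi}
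\leq\int_D\Big(\eta|\dbar^\star\xi|^2+2|\partial\eta\wedge\gamma_\xi||\dbar^\star\xi|\Big)e^{-\phi}.
\]
\end{lemma}

\noindent We return to the setting of Theorem \ref{main} and put $t=-\log|s|^2>0$. Fix an open set $V'\Subset V$ and numbers $T\geq1$, $\tau>0$, and let $\varrho=(1+\min(t,3T))^2$. For an $L$-valued $(n-1,0)$-form $\gamma$ on $X$ we set
\[
\cE(\gamma)=\int_X\big(|\dbar\gamma|^2+\tau|\gamma|^2\big)e^{-\varphi}+\kappa\int_{V'}|\gamma|^2e^{-\varphi}+\frac1T\int_{T<t<2T}|\partial t\wedge\gamma|^2e^{-\varphi},
\]
where $\dbar\gamma$ is taken in the sense of distributions.

\begin{proposition}\label{solve}
Assume {\rm (H1)} and {\rm (H2)}. Let $\lambda$ be a $\dbar$-closed $L$-valued $(n,1)$-form in $L^2(X,e^{-\varphi})$. Suppose that
\[
\Big|\int_X\lambda\wedge\ol\gamma\,e^{-\varphi}\Big|^2\leq M\,\cE(\gamma)\qquad\text{whenever }\cE(\gamma)<\infty .
\]
Then there are forms $v,w$ with $\dbar v+\sqrt\tau\,w=\lambda$ and
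\[
\int_X\Big(\frac{|v|^2}\varrho+|w|^2\Big)e^{-\varphi}\leq C\Big(1+\frac1\delta\Big)M,
\]
where $C$ is a numerical constant.
\end{proposition}

\begin{proof}
\emph{Regularization.} Let $Z$ be a hyperplane section and let $\rho\geq1$ be a smooth strictly psh exhaustion function of $X\setminus Z$. Let $\Omega_m$ be smoothly bounded sublevel sets of $\rho$ which exhaust $X\setminus Z$. There are smooth functions $\varphi_m\geq\varphi$ on $\ol\Omega_m$, locally uniformly bounded above and converging pointwise to $\varphi$, such that the curvature $\Theta_m$ of $h_0e^{-\varphi_m}$ satisfies (H1) on $\Omega_m$ and $\Theta_m\geq\kappa\omega$ on $V'\cap\Omega_m$.

To construct them, embed $X\setminus Z$ in an affine space, pull $\varphi$ back by a holomorphic retraction from a neighborhood, and convolve. On $\ol\Omega_m$ the required inequalities hold up to errors which tend to zero uniformly with the radius of convolution. They are absorbed by adding $\ep_m\rho$, with $\ep_m\to0$. Let $\cE_m$ be the analogue of $\cE$ for $(\Omega_m,\varphi_m)$.
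\smallskip

\emph{The inequality on $\Omega_m$.} Choose a smooth non-increasing $\zeta:[0,\infty[\to[0,1]$ with $\zeta'\leq-1/4$ on $[1,2]$ and $\zeta=0$ on $[3,\infty[$. Define $\chi$ by
\[
\chi(0)=1+\frac2\delta,\qquad\chi'(x)=\zeta(x/T)\Big(1+\frac1{1+x}\Big).
\]
Then $\eta=\chi(t)$ is smooth on $X$ and $1\leq\eta\leq(1+2/\delta)\varrho$. Moreover,
\[
0\leq\chi'\leq2,\qquad\chi'(t)^2\leq-4\varrho\,\chi''(t),\qquad-\chi''\geq\frac1{4T}\ \text{ on }[T,2T].
\]
Outside $Y$ we have $\ddb t=\Theta_{h_Y}(Y)$. Since $\eta-\chi'/\delta\geq1$, (H1) gives
\[
\eta\Theta_m-\ddb\eta\geq\Theta_m-\chi''\,i\partial t\wedge\dbar t .
\]
We also have $2\chi'|\partial t\wedge\gamma_\xi||\dbar^\star\xi|\leq-\frac12\chi''|\partial t\wedge\gamma_\xi|^2+8\varrho|\dbar^\star\xi|^2$. For closed $\xi\in\operatorname{Dom}\dbar^\star$, Lemma \ref{bk} therefore yields
\begin{equation}\label{apriori}
\cE_m(\gamma_\xi)\leq8\Big(9+\frac2\delta\Big)\int_{\Omega_m}\varrho|\dbar^\star\xi|^2e^{-\varphi_m}+\tau\int_{\Omega_m}|\xi|^2e^{-\varphi_m}.
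\end{equation}

\emph{Passing to the limit.} Let $M_m$ be the supremum of $|\int_{\Omega_m}\lambda\wedge\ol\gamma e^{-\varphi_m}|^2$ over all $\gamma$ with $\cE_m(\gamma)\leq1$. We claim that $\limsup M_m\leq M$.

Let $\cE_m(\gamma_m)\leq1$. Along a subsequence, the forms $e^{-\varphi_m/2}\gamma_m$ and $e^{-\varphi_m/2}\dbar\gamma_m$, extended by zero, converge weakly in $L^2(X)$. Call the limits $e^{-\varphi/2}\gamma$ and $e^{-\varphi/2}\gamma'$. As $e^{\varphi_m/2}\to e^{\varphi/2}$ locally boundedly, we get $\dbar\gamma=\gamma'$ on $X\setminus Z$. This equation between $L^2$ forms extends to $X$ by \cite[VIII.7.3]{Dem}, and $\cE(\gamma)\leq1$ by lower semicontinuity. Finally $\mathbf 1_{\Omega_m}e^{-\varphi_m/2}\lambda\to e^{-\varphi/2}\lambda$ strongly, because $\varphi_m\geq\varphi$. So the pairings converge, and the claim follows.

For $\xi\in\operatorname{Dom}\dbar^\star$ on $\Omega_m$, let $\xi_1$ be its orthogonal projection on $\operatorname{Ker}\dbar$. Then $\langle\lambda,\xi\rangle=\langle\lambda,\xi_1\rangle$ and $\dbar^\star\xi_1=\dbar^\star\xi$. Hence $|\langle\lambda,\xi\rangle|^2$ is at most $M_m$ times the right-hand side of \eqref{apriori}. The Hahn--Banach theorem gives $v_m,w_m$ on $\Omega_m$ with the desired properties for $\varphi_m$ and $M_m$. We take weak limits as above.
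\end{proof}

\section{Division and higher integrability}

\subsection{A division lemma in $L^p$} Let $D\subset\CC^n$ be a bounded pseudoconvex domain and let $\sigma:D\to\CC^m\setminus\{0\}$ be holomorphic. Let $\Phi$ be a smooth psh function, let $\psi\leq0$ be smooth, and let $A\geq1$. We assume that
\begin{equation}\label{curv}
\psi-\log|\sigma|^2+A\Phi\quad\text{is psh},
\end{equation}
and we let $\mu$ be the measure with density $|\sigma|^{-2}(1-\psi)^{-2}e^{-\Phi}$. For a holomorphic map $g:D\to\CC^m$, we denote by $g^\perp$ the component of $g$ orthogonal to $\sigma$, so that $|g^\perp|=|\sigma\wedge g|/|\sigma|$.

The first lemma is an endpoint case of Skoda's theorem. Twisted division theorems of this kind appear in \cite{Var}, \cite{Alb}, \cite{Tak}; we give the short proof of the version we need.

\begin{lemma}\label{div2}
For every psh function $\Phi_1$ on $D$ there is $H\in\cO(D)$ with
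\[
\int_D|g-H\sigma|^2e^{-\Phi_1}d\mu\leq(2A+5)J,\qquad J:=\int_D\frac{|g^\perp|^2}{|\sigma|^2}e^{-\Phi-\Phi_1}.
\]
\end{lemma}

\begin{proof}
By exhaustion, regularization of $\Phi_1$ and Montel's theorem, we may assume that $D$ is as in Lemma \ref{bk} and that all data are smooth on $\ol D$. Put $x=-\psi$, $\eta=2A+x+\log(1+x)$ and $b=(2+x)^2$. Then $1\leq d\eta/dx\leq2$ and $\eta\geq2A$, so \eqref{curv} gives
\[
\eta\,\ddb(\Phi+\Phi_1)-\ddb\eta\geq\ddb\log|\sigma|^2+\frac1b\,i\partial\eta\wedge\dbar\eta .
\]
By Lemma \ref{bk}, every closed $\xi\in\operatorname{Dom}\dbar^\star$ satisfies
\[
\int_D(\ddb\log|\sigma|^2)[\xi]\,e^{-\Phi-\Phi_1}\leq\int_D(\eta+b)|\dbar^\star\xi|^2e^{-\Phi-\Phi_1}.
\]
Write $g=H_0\sigma+g^\perp$. Then $\dbar H_0=|\sigma|^{-2}\sum_lg_l^\perp\,\ol{d\sigma_l}$, and $\ddb\log|\sigma|^2$ is the Hermitian form $|(d\sigma)^\perp|^2/|\sigma|^2$. Identifying functions with $(n,0)$-forms, we get
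\[
|\langle\dbar H_0,\xi\rangle|^2\leq\frac{|g^\perp|^2}{|\sigma|^2}\,(\ddb\log|\sigma|^2)[\xi]
\]
at each point. The usual duality argument gives $v$ such that $\dbar v=\dbar H_0$ and $\int|v|^2(\eta+b)^{-1}e^{-\Phi-\Phi_1}\leq J$. Put $H=H_0-v$. Then $|g-H\sigma|^2=|g^\perp|^2+|v|^2|\sigma|^2$, and $\eta+b\leq(2A+4)(1-\psi)^2$.
\end{proof}

\begin{lemma}\label{divp}
Let $0<p<2$ and assume that $\int_D|g|^pd\mu<\infty$. There is $H\in\cO(D)$ with
\[
\int_D|g-H\sigma|^pd\mu\leq2(2A+5)J_p,\qquad J_p:=\int_D\frac{|\sigma\wedge g|^p}{|\sigma|^{2+p}}e^{-\Phi}.
\]
\end{lemma}

\begin{proof}
If $J_p=0$, then $g$ is a holomorphic multiple of $\sigma$. Otherwise let $I<\infty$ be the infimum of $\int|G|^pd\mu$ over $G\in g+\cO(D)\sigma$. Fix such a $G$ with finite integral, and apply Lemma \ref{div2} with $\Phi_1=(1-p/2)\log|G|^2$. Since $|g^\perp|=|G^\perp|\leq|G|$, we have $|g^\perp|^2|G|^{p-2}\leq|g^\perp|^p$, whence $J\leq J_p$. We obtain $G'\in g+\cO(D)\sigma$ with $\int|G'|^2|G|^{p-2}d\mu\leq(2A+5)J_p$. By H\"older's inequality,
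\[
I\leq\int|G'|^pd\mu\leq\big((2A+5)J_p\big)^{p/2}\Big(\int|G|^pd\mu\Big)^{1-p/2}.
\]
Taking the infimum over $G$ gives $I\leq(2A+5)J_p$.
\end{proof}

\subsection{A Sobolev-type inequality}

\begin{lemma}\label{sob}
Let $B\Subset\wt B$ be bounded open sets in $\CC^n$ and let $2<r<2+2/n$. For every psh function $\Phi\leq0$ on $\wt B$ and every function $f$,
\[
\Big(\int_B|f|^re^{-\Phi}\Big)^{2/r}\leq C(B,\wt B,r)\int_{\wt B}\big(|f|^2+|\dbar f|^2\big)e^{-\Phi}.
\]
\end{lemma}

\begin{proof}
We may assume that the integral on the right equals $1$. For small $\ep$, cover $B$ by balls $B_j$ of radius $\ep$ whose doubles $2B_j$ lie in $\wt B$ and have overlap bounded in terms of $n$. By H\"ormander's theorem \cite{Hor}, $f=a_j+b_j$ on $2B_j$, with $a_j$ holomorphic and
\[
\int_{2B_j}|b_j|^2e^{-\Phi}\leq C\ep^2\int_{2B_j}|\dbar f|^2e^{-\Phi}.
\]
Since $\Phi\leq0$, the unweighted $L^2$ norm of $a_j$ is bounded, so $|a_j|\leq C_1\ep^{-n}$ on $B_j$. At the points of $B_j$ where $|f|>2C_1\ep^{-n}$ we thus have $|f|\leq2|b_j|$. Summing over $j$, we get
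\[
\int_{B\cap(|f|>R)}|f|^2e^{-\Phi}\leq CR^{-2/n}
\]
for all large $R$. For small $R$ this integral is at most $1$. It remains to multiply by $(r-2)R^{r-3}$ and integrate over $R>0$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{local}}
Here $C$ denotes constants depending only on $k$ and $p$. By Cartan's Theorem B, $u=f|_Y$ for some $f\in\cO(\Omega)$. Let $D\Subset\Omega$ be a pseudoconvex domain. We first assume that $\varphi$ is smooth near $\ol D$, and we fix $0<\ep<1$. For $K\subset\{1,\dots,k\}$ we put
\[
\sigma_K=\big(\ep,(z_l)_{l\in K}\big),\qquad r_K=|\sigma_K|,\qquad w_K=\prod_{m\notin K}r_{K\cup m}^{-p},
\]
\[
e^{\psi_K}=\frac{r_K^2}{k+1}\Big(\frac1{k+1}+\sum_{m\notin K}\frac1{r_{K\cup m}^2}\Big).
\]
The constant component $\ep$ lets us treat extension as a case of division, as in \cite{Alb}, \cite{Tak}.

We have $\psi_K\leq0$. The function $\psi_K-\log r_K^2+\sum_{m\notin K}\log r_{K\cup m}^2$ is psh, being the logarithm of a sum of squared moduli of holomorphic functions. Hence \eqref{curv} holds for $\sigma_K$, $\psi_K$, $e^{-\Phi}=w_Ke^{-\varphi}$ and $A=2/p$. Since $(1-\psi)^{-2}\geq C^{-1}e^{(1-p/2)\psi}\geq C^{-1}e^\psi$ for $\psi\leq0$, we also have
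\begin{equation}\label{gain}
r_K^{-p}+\sum_{m\notin K}r_{K\cup m}^{-2}\leq\frac C{r_K^2(1-\psi_K)^2}.
\end{equation}

We construct functions $h_K\in\cO(D)$ by induction on $|K|$, starting with $h_\emptyset=-f$. For each $K$ put
\[
g_K=\big(0,(h_{K\setminus l})_{l\in K}\big),\qquad
G_K=h_K\sigma_K-g_K=\big(\ep h_K,\,(z_lh_K-h_{K\setminus l})_{l\in K}\big).
\]
We index the components of $G_K$ by $\{0\}\cup K$. The induction hypothesis is that, for $K\neq\emptyset$,
\begin{equation}\label{ind}
I_K:=\int_D\frac{|G_K|^p\,w_K}{r_K^2(1-\psi_K)^2}e^{-\varphi}\leq CS_\ep,
\end{equation}
where
\[
S_\ep:=\sum_{i=1}^k\int_D\frac{\ep^p|f|^p}{(\ep^2+|z_i|^2)^{1+p/2}}\prod_{m\neq i}|z_m|^{-p}e^{-\varphi}.
\]

Suppose that the functions $h_{K\setminus l}$, $l\in K$, have been constructed. They lie in $L^p(D)$, by the component of index $0$ in \eqref{ind} or because $f$ is bounded. For fixed $\ep$ all our weights are bounded above and below, so Lemma \ref{divp} applies to $g_K$. It gives $h_K$ with
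\[
I_K\leq C\int_D|\sigma_K\wedge g_K|^p\,r_K^{-2-p}w_Ke^{-\varphi}.
\]
If $|K|=1$, then $|\sigma_K\wedge g_K|=\ep|f|$ and \eqref{ind} follows. If $|K|\geq2$, the components of $\sigma_K\wedge g_K$ are
\[
\ep h_{K\setminus l}=G_{K\setminus l,\,0}\qquad\text{and}\qquad z_lh_{K\setminus l'}-z_{l'}h_{K\setminus l}=G_{K\setminus l',\,l}-G_{K\setminus l,\,l'}.
\]
Moreover $r_K^{-p}w_K\leq w_{K\setminus l}$ for $l\in K$. Using \eqref{gain} for $K\setminus l$, we obtain
\[
I_K\leq C\sum_{l\in K}\int_D|G_{K\setminus l}|^p\,r_K^{-2}w_{K\setminus l}\,e^{-\varphi}\leq C\sum_{l\in K}I_{K\setminus l}.
\]
This proves \eqref{ind}.

Now let $U_K=f+h_K\prod_{l\in K}z_l$. Then $U_\emptyset=0$, and $U:=U_{\{1,\dots,k\}}$ extends $u$. For $l\in K$ we have
\[
U_K-U_{K\setminus l}=G_{K,l}\prod_{m\in K\setminus l}z_m .
\]
Fix a point of $D$ and renumber the coordinates so that $|z_1|\leq\dots\leq|z_k|$ there. With $K_j=\{1,\dots,j\}$, we get $U=\sum_jz_1\cdots z_{j-1}G_{K_j,j}$. Put $\rho_i^2=\ep^2+|z_i|^2$. At our point $r_{K_j}\leq\sqrt k\rho_j$, and $r_{K_j\cup m}\leq\sqrt k\rho_m$ for $m>j$. Therefore
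\[
\Big(\frac{|U|}{\rho_1\cdots\rho_k}\Big)^p\leq C\sum_{K\neq\emptyset}|G_K|^p\,r_K^{-p}w_K ,
\]
and this inequality does not depend on the numbering. By \eqref{gain} and \eqref{ind},
\[
\int_D\frac{|U|^p}{(\rho_1\cdots\rho_k)^p}e^{-\varphi}\leq CS_\ep .
\]
The function $|f|^pe^{-\varphi}$ is continuous on $\ol D$ and $p<2$. So the substitution $z_i=\ep z_i'$ gives
\[
\limsup_{\ep\to0}S_\ep\leq\frac{2\pi}p\sum_i\int_{Y_i\cap\ol D}\Big|\frac u{ds}\Big|^pe^{-\varphi}.
\]
Montel's theorem and Fatou's lemma yield an extension on $D$ satisfying \eqref{locest}. For general $\varphi$, we exhaust $\Omega$ by such domains $D$, take smooth psh functions decreasing to $\varphi$, and pass to the limit in the same way. \qed

\subsection{Proof of Theorem \ref{main}}
By homogeneity we may assume that $\sup_W\varphi=0$ and $N(u)=1$. We write $C$ for constants which depend only on the data allowed in the theorem. We write $C',c'$ for positive constants which may depend on everything except the parameter $T$ below.

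The following observation will be used several times.
\begin{itemize}
\item[$(*)$] Let $U,U'$ be local extensions of $u$ with $U/s\in L^a(e^{-\varphi})$ and $U'/s\in L^{a'}(e^{-\varphi})$. Then $G=(U-U')/s$ is holomorphic, so it is locally bounded in terms of these norms and $\sup\varphi$. For $b\geq\max(a,a')$, it follows that $|G|^b$ is locally at most a constant times $|U/s|^a+|U'/s|^{a'}$.
\end{itemize}

\subsubsection{Extensions near $\Ys$}
Choose $\theta\in C_c^\infty(V)$, $0\leq\theta\leq1$, equal to $1$ on an open neighborhood $V_1$ of $\Ys$. Cover $\Supp\theta$ by finitely many coordinate polydiscs $B_\alpha\Subset\wt B_\alpha\Subset V$ in which $Y$ is a union of coordinate hyperplanes. We can arrange that either $\wt B_\alpha\subset V_1$ (first kind) or the closure of $\wt B_\alpha$ misses $\Ys$ (second kind). Write $\theta=\sum\theta_\alpha$ with $0\leq\theta_\alpha\in C_c^\infty(B_\alpha)$, and let $V'=\bigcup\wt B_\alpha$. Let $V_2\Subset V_1$ be a neighborhood of $\Ys$ which misses the polydiscs of the second kind.

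Since $\varphi\leq0$ on $W$, the unweighted $L^p$ norm of $u/ds$ on compact subsets of $Y\cap W$ is at most $C$. By the mean value inequality, $|u/ds|\leq C$ on $Y\cap\ol V\setminus V_2$. Consequently, with $q=\max\big(p,\frac{2n+1}{n+1}\big)<2$,
\begin{equation}\label{away}
\int_{Y\setminus V_2}\Big|\frac u{ds}\Big|^2e^{-\varphi}\leq C,\qquad\int_{Y\cap V\setminus V_2}\Big|\frac u{ds}\Big|^qe^{-\varphi}\leq C .
\end{equation}
Put $p_\alpha=p$ for polydiscs of the first kind and $p_\alpha=q$ for the others. The local weight of $h_L$ is psh and differs from $\varphi$ by a fixed smooth function. So Theorem \ref{local} gives extensions $U_\alpha$ on $\wt B_\alpha$ with $\int|U_\alpha/s|^{p_\alpha}e^{-\varphi}\leq C$; we take $U_\alpha=0$ if $\wt B_\alpha$ misses $Y$. In particular $|U_\alpha|\leq C$ on $B_\alpha$, and therefore
\begin{equation}\label{inner}
\int_{B_\alpha}\frac{|U_\alpha|^2}{|s|^p}e^{-\varphi}\leq C .
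\end{equation}
Let $\Lambda=\sum_\alpha\dbar\theta_\alpha\wedge U_\alpha/s$. On $V_1$ we have $\sum\dbar\theta_\alpha=0$, so there $\Lambda$ involves only the quotients $(U_\alpha-U_{\alpha'})/s$, to which $(*)$ applies. Outside $V_1$ only polydiscs of the second kind contribute. Hence
\begin{equation}\label{Lambda}
\int_X|\Lambda|^qe^{-\varphi}\leq C .
\end{equation}

\subsubsection{Extensions along the rest of $Y$}
Cover $Y\setminus V_1$ by small coordinate balls $D_\beta\Subset Y\setminus\ol V_2$ whose overlap is bounded in terms of $n$. For instance, one can use balls of radius $2\ep$ centered at the points of a maximal $\ep$-separated set, for small $\ep$. Extend them to relatively compact charts $\Pi_\beta=\Delta\times D_\beta$ of $X$. Choose frames in which $s=z_1$ and the local weight $\varphi_L$ of $h_L$ is negative. Choose $0\leq\theta_\beta\in C_c^\infty(\Pi_\beta)$ with $\sum\theta_\beta\leq1$ and $\theta+\sum\theta_\beta=1$ near $Y$.

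Let $u_\beta$ be the coefficient of $u$ on $D_\beta$. By the strong openness theorem \cite{GZb} and dominated convergence, there is $0<\nu<1$ such that
\[
\int_{D_\beta}|u_\beta|^2e^{-(1+\nu)\varphi_L}\leq2\int_{D_\beta}|u_\beta|^2e^{-\varphi_L}\qquad\text{for all }\beta .
\]
We now use the Ohsawa--Takegoshi theorem in the following form, cf. \cite{GZa}. For $\Phi$ psh on $\Pi_\beta$ and $T\geq1$, every $f\in\cO(D_\beta)$ has an extension $F$ with $\int|F|^2|z_1|^{-2+2/T}e^{-\Phi}\leq\pi T\int_{D_\beta}|f|^2e^{-\Phi}$. We obtain extensions $U_{\beta,T}$ whose coefficients $F_{\beta,T}$ satisfy
\begin{equation}\label{outer}
\int_{\Pi_\beta}\Big|\frac{F_{\beta,T}}{z_1}\Big|^2|z_1|^{2/T}e^{-(1+\nu)\varphi_L}\leq2\pi T\int_{D_\beta}|u_\beta|^2e^{-\varphi_L}.
\end{equation}
On $\Pi_\beta$ we have $t=-\log|z_1|^2+O(1)$. So for large $T$, $|z_1|^{2/T}\geq e^{-3}$ on $(t<2T)$. The measures $|U/s|^2e^{-\varphi}dV_X$ and $|u/ds|^2e^{-\varphi}dV_Y$ do not depend on $\omega$ or $h_Y$. Thus \eqref{outer}, \eqref{away} and the bounded overlap give
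\begin{equation}\label{shell}
\frac1T\int_{t<2T}\Big|\sum_\beta\theta_\beta\frac{U_{\beta,T}}s\Big|^2e^{-\varphi}\leq C\qquad\text{for large }T .
\end{equation}

Put $b=2/(1+\nu)<2$ and $T_0=2/\nu$. For $T\geq T_0$ we have $|z_1|^{-2/(\nu T)}\leq|z_1|^{-1}$. By H\"older's inequality and \eqref{outer}, every measurable $E\subset\Pi_\beta$ satisfies
\begin{equation}\label{holder}
\int_E\Big|\frac{U_{\beta,T}}s\Big|^be^{-\varphi}\leq C'T\Big(\int_E\frac1{|z_1|}\Big)^{\nu/(1+\nu)}.
\end{equation}
Let $G_{\beta,T}=(U_{\beta,T}-U_{\beta,T_0})/s$. Taking $E=\Pi_\beta$ in \eqref{holder}, we see that $|G_{\beta,T}|\leq C'T^{1/b}$ on $\Supp\theta_\beta$. Taking $E=\Pi_\beta\cap(t>T)$, we then get
\begin{equation}\label{small}
\int_{\Supp\theta_\beta\cap(t>T)}|G_{\beta,T}|^2e^{-\varphi}\leq C'T^{2/b}e^{-c'T}.
\end{equation}

\subsubsection{The $\dbar$-equation}
Let $\chi_T=\chi_0(t/T)$, where $\chi_0$ is a fixed smooth function with values in $[0,1]$, equal to $0$ on $]-\infty,1]$ and to $1$ on $[2,\infty[$. For large $T$, put
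\[
\wt U_T=\sum_\alpha\theta_\alpha U_\alpha+\chi_T\sum_\beta\theta_\beta U_{\beta,T}.
\]
If $f$ is any local holomorphic extension of $u$, then $(\wt U_T-f)/s$ is smooth. Hence $\lambda=\dbar\wt U_T/s$ is a smooth, $\dbar$-closed, $L$-valued form. It is the sum of
\begin{align*}
\lambda_1&=(1-\chi_T)\Lambda,\\
\lambda_2&=\chi_T\Big(\Lambda+\sum_\beta\dbar\theta_\beta\wedge\frac{U_{\beta,T_0}}s\Big)+\chi_T\sum_\beta\dbar\theta_\beta\wedge G_{\beta,T},\\
\lambda_3&=\dbar\chi_T\wedge\sum_\beta\theta_\beta\frac{U_{\beta,T}}s .
\end{align*}
We check the hypotheses of Proposition \ref{solve} term by term.

\smallskip\noindent$\bullet$ The form $\lambda_1$ is bounded, so it lies in $L^2(e^{-\varphi})$ by \eqref{Lambda}. The exponent conjugate to $q$ belongs to $]2,2+1/n]$. We apply H\"older's inequality, \eqref{Lambda}, and Lemma \ref{sob} to the coefficients of $\gamma$ on each $\wt B_\alpha$. This gives
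\[
\Big|\int_X\lambda_1\wedge\ol\gamma\,e^{-\varphi}\Big|^2\leq C\int_{V'}\big(|\gamma|^2+|\dbar\gamma|^2\big)e^{-\varphi}\leq C\Big(1+\frac1\kappa\Big)\cE(\gamma).
\]

\noindent$\bullet$ Near $Y$, the form in parentheses in $\lambda_2$ involves only differences of local extensions, divided by $s$. It is independent of $T$, and it lies in $L^2(e^{-\varphi})$ near $Y$ by $(*)$ and \eqref{holder}. Together with \eqref{small}, this shows that
\[
\tau:=\frac1T+\int_X|\lambda_2|^2e^{-\varphi}\longrightarrow0\qquad\text{as }T\to\infty .
\]
With this choice of $\tau$ we have $|\int\lambda_2\wedge\ol\gamma e^{-\varphi}|^2\leq\cE(\gamma)$.

\smallskip\noindent$\bullet$ We have $\dbar\chi_T=T^{-1}\chi_0'(t/T)\dbar t$. By \eqref{shell}, $\lambda_3\in L^2(e^{-\varphi})$ and
\[
\Big|\int_X\lambda_3\wedge\ol\gamma\,e^{-\varphi}\Big|^2\leq\frac CT\int_{T<t<2T}|\partial t\wedge\gamma|^2e^{-\varphi}\leq C\cE(\gamma).
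\]

\noindent Proposition \ref{solve} now gives $v_T,w_T$ with $\dbar v_T+\sqrt\tau\,w_T=\lambda$ and
\[
\int_X\Big(\frac{|v_T|^2}{(1+\min(t,3T))^2}+|w_T|^2\Big)e^{-\varphi}\leq C_*:=C\Big(1+\frac1\delta\Big)\Big(1+\frac1\kappa\Big).
\]

\subsubsection{End of the proof}
Along a sequence $T\to\infty$, $v_T$ converges weakly in $L^2((1+t)^{-2}e^{-\varphi})$ to a form $v$ whose squared norm is at most $C_*$. By \eqref{outer}, $\chi_T\sum\theta_\beta U_{\beta,T}\to0$ in $L^2$. Hence $U_T:=\wt U_T-sv_T$ converges weakly in $L^2$ to
\[
U:=\sum_\alpha\theta_\alpha U_\alpha-sv .
\]

We show that $U$ is a holomorphic extension of $u$. The form $w_T$ is $\dbar$-closed. On a small ball we can thus write $w_T=\dbar y_T$ with $y_T$ bounded in $L^2$. Then $F_T=U_T-\sqrt\tau\,s\,y_T$ is holomorphic. If $f$ is a holomorphic extension of $u$ to the ball, then
\[
\frac{F_T-f}s=\frac{\wt U_T-f}s-v_T-\sqrt\tau\,y_T
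\]
is locally in $L^2$, so $F_T|_Y=u$. The $F_T$ converge weakly to $U$, hence locally uniformly, and the assertion follows.

Finally, $U=-sv$ outside $V$, which bounds the second integral in Theorem \ref{main}. The first one is bounded by \eqref{inner} and the inequality $|s|^{2-p}\leq C(1+t)^{-2}$. \qed

\appendix
\section{Two examples}

\noindent Both examples develop the one of Ohsawa discussed by Berndtsson in \cite[Appendix A]{CP}. The metrics $h_0$ and $h_Y$ are Fubini--Study metrics, suitably scaled, and $\omega$ is the curvature of $\cO(1)$.

\subsection{Proof of Theorem \ref{false1}}
Let $[x_0:x_1:x_2:x_3]$ be coordinates on $\bP^3$, with $Y=(x_1x_2=0)$. Let $V$ be a neighborhood of $\Ys$ whose closure does not contain $[1:1:1:0]$. Choose $0<a<1-p/2$ and an integer $N>(2-a)/a$, and put $c=(2-a)/N$. Then
\begin{equation}\label{numer}
a+cN=2,\qquad c(N+1)<2 .
\end{equation}
Let $P$ be the Taylor polynomial of degree $N-1$ of $1/(y_1y_2)$ at $(1,1)$, and let $Q=1-y_1y_2P$. The polynomial $Q$ has degree at most $N+1$, equals $1$ on both axes, and vanishes to order at least $N$ at $(1,1)$. We define
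\[
f_\rho=x_0^{2N+2}\,Q\Big(\frac{x_1x_3}{\rho x_0^2},\frac{x_2x_3}{\rho x_0^2}\Big),\qquad
\varphi_\rho=a\log\frac{|x_1-x_2|^2}{|x|^2}+c\log\frac{|f_\rho|^2}{|x|^{4N+4}} .
\]
Let $L=\cO(d)$ with $p(d-2)\geq8$. Then $K_X+Y+L=\cO(d-2)$, and we take $u=x_0^{d-2}|_Y$.

The curvature of $h_0e^{-\varphi_\rho}$ is at least $(d-5)\omega\geq\omega$. So (H1) and (H2) hold with fixed constants, and (D) is clear. On $Y$ we have $f_\rho=x_0^{2N+2}$, so $\varphi_\rho|_Y$ does not depend on $\rho$.

Normalize $|x|=1$. On the component $(x_1=0)$ we have $e^{-\varphi_\rho}=|x_2|^{-2a}|x_0|^{-4c(N+1)}$, with $4c(N+1)<8$. Hence $|u/ds|^pe^{-\varphi_\rho}\leq C|x_2|^{-p-2a}$, which is integrable because $p+2a<2$. Moreover $|u/ds|^2e^{-\varphi_\rho}$ is bounded outside $V$. The other component is symmetric. This proves (1), and (E) follows from Theorem \ref{main}.

In the chart $x_0=1$, consider the smooth connected curve
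\[
\Gamma_\rho=(x_1=x_2,\ x_1x_3=\rho).
\]
By \eqref{numer}, near each point of $\Gamma_\rho$ the function $e^{-\varphi_\rho}$ is at least a constant times $\operatorname{dist}(\cdot,\Gamma_\rho)^{-4}$, which is not integrable. For small $\rho$, the point $(1,1,\rho)$ of $\Gamma_\rho$ lies outside $\ol V$. So an extension $U$ with $\int_{X\setminus V}|U|^2e^{-\varphi_\rho}<\infty$ vanishes on an open subset of $\Gamma_\rho$, hence on all of $\Gamma_\rho$.

Write $U=1+x_1x_2G$, where $G$ is a polynomial of degree at most $d-4$. Evaluating at $(\rho,\rho,1)\in\Gamma_\rho$ gives $G(\rho,\rho,1)=-\rho^{-2}$. All norms on $H^0(\bP^3,\cO(d-2))$ are equivalent, so $\int_{X\setminus V}|U|^2\geq C^{-1}\rho^{-4}$ for small $\rho$. The coefficients of $f_\rho$ are $O(\rho^{-N-1})$, so $e^{-\varphi_\rho}\geq C^{-1}\rho^{2c(N+1)}$ on $X$. Therefore
\[
\int_{X\setminus V}|U|^2e^{-\varphi_\rho}\geq C^{-1}\rho^{2c(N+1)-4},
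\]
which tends to infinity by \eqref{numer}. \qed

\subsection{Proof of Theorem \ref{false2}}
Let $Y=(x_1x_2=0)\subset\bP^2$, let $V$ be a small ball around the node, and let $L=\cO(2)$. Then $K_X+Y+L=\cO(1)$. For small $\rho,\eta>0$ we put
\[
U_\rho=x_1+x_2+\rho x_0,\qquad q_\rho=U_\rho^2-4x_1x_2,\qquad\varphi=\frac{1-\eta}2\log\frac{|q_\rho|^2}{|x|^4},
\]
and $u=U_\rho|_Y$. The only extension of $u$ is $U_\rho$. The curvature is at least $\omega$, so (H1) and (H2) hold. The conic $(q_\rho=0)$ is smooth, so $e^{-\varphi}$ is integrable, and (D) and (E) hold too.

On $Y$ we have $q_\rho=u^2$, so $|u|^2e^{-\varphi}=|u|^{2\eta}$ is bounded. The first term on the right of \eqref{conj2} is thus bounded independently of $\rho$ and $\eta$.

On either branch through the node, with affine coordinate $z$, we have
\[
u=z+\rho,\qquad\varphi_L=(1-\eta)\log|z+\rho|^2+(1+\eta)\log(1+|z|^2).
\]
It follows that
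\[
\partial_{\varphi_L}u=\eta\,dz-(1+\eta)(z+\rho)\,\partial\log(1+|z|^2).
\]
The form $\partial\varphi_{L,\ep}$ is a convex combination of $\partial\varphi_L$ and $\partial\phi$. So $|\partial_{\varphi_{L,\ep}}u|$ is bounded uniformly in $\ep$, while $e^{-\varphi_{L,\ep}}\leq e^{-\varphi_L}$. By dominated convergence, the limit in \eqref{conj2} is at most
\[
C\int_{|z|<1}\log^2|z|\,\big(\eta^2|z+\rho|^{2\eta-2}+1\big).
\]
For fixed $\rho$, the term containing $\eta^2$ is $O(\eta)$ as $\eta\to0$. We can therefore choose $\eta=\eta(\rho)\leq\rho$ so that the right-hand side of \eqref{conj2} stays bounded as $\rho\to0$.

On the other hand, $q_\rho\to(x_1-x_2)^2$, and Fatou's lemma gives
\[
\liminf_{\rho\to0}\int_{X\setminus V}|U_\rho|^2e^{-\varphi}\geq C^{-1}\int_{X\setminus V}\frac{|x_1+x_2|^2}{|x_1-x_2|^2}=\infty .
\]
So \eqref{conj2} cannot hold. \qed

\end{document}
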